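# From mixture axioms to estimating equations: continuous vector-valued properties and the elicitation complexity of kurtosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, on the standard classes of laws, a continuous $\mathbb R^k$-valued statistical functional is defined by $k$ estimating equations if and only if it satisfies two mixture axioms. We use the local form of this result to prove elicitation-complexity lower bounds that assume only continuity. The $n$th central moment has complexity exactly $n$. Kurtosis has complexity four, as Lambert, Pennock and Shoham conjectured in 2008. Mean absolute deviation, semivariance and Expected Shortfall have infinite complexity on rich classes of laws. Finally, we show that continuous complexity can be arbitrarily smaller than identifiable or convex complexity.

## 1. Background

Let $\mathcal P$ be a convex set of probability laws on an outcome space $\mathcal Y$. A *property* is a map $T:\mathcal P\to\mathbb R^k$, with level sets $F_t=T^{-1}(t)$.

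- $T$ is *elicitable* if, for some loss $\ell$, $T(P)$ is always the unique minimizer of $r\mapsto E_P\ell(r,Y)$ over a report set $R\subseteq\mathbb R^k$.
- $T$ is *identifiable* if for each $t\in T(\mathcal P)$ there is $V_t:\mathcal Y\to\mathbb R^k$ with $F_t=\{P:E_PV_t=0\}$.

Losses and the functions $V_t$ are assumed integrable under every $P\in\mathcal P$.

A loss *indirectly elicits* a functional $\Gamma$ if the expected loss always attains its minimum, and there is a map $\psi$ with $\psi(r)=\Gamma(P)$ whenever $r$ is a minimizer under $P$. The *complexity* of $\Gamma$, relative to a class of losses, is the least $k$ for which this is possible. Some restriction on the class is needed, because one real number can encode a whole law.

**Which continuous properties are identifiable?** Elicitable properties have convex level sets (Osband [15]). For $k=1$, under continuity and a local non-constancy condition, convex level sets imply identifiability. This was proved for finite $\mathcal Y$ in [13, 14], and for bounded densities and almost every level in [18]. For $k\ge2$ these theorems apply only when each coordinate has convex level sets. The vector-valued theory [4, 7] takes identifiability as a hypothesis.

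**What is the complexity relative to continuous properties?** Lambert, Pennock and Shoham [14] used properties with continuous, separately elicitable coordinates. They showed that kurtosis has complexity three or four, and conjectured four. Frongillo and Kash [6] conjectured complexity $n$ for the $n$th central moment. The general lower-bound methods require identifiability [7] or a convex loss [2, 16]. Bounds under other regularity assumptions were requested in [1, 8].

The best result to date is due to Jia [11]. It gives complexity $n$ for central and standardized moments, provided the minimizer is unique and one of the following holds:

- the minimizer is identifiable;
- the minimizer and the loss are both $C^1$;
- both are definable in an o-minimal structure.

Jia expressly leaves open the continuous formulation of the kurtosis problem, and the case of non-unique minimizers. The scalar theorem reduces the special case of separately elicitable, nowhere locally constant coordinates to the identifiable case. Theorem 4 below shows that there is no such reduction for general continuous properties.

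## 2. Results

A *polytope* is the convex hull of finitely many laws in $\mathcal P$. We call $T$ *continuous* if it is continuous on every polytope. This is implied by weak, Wasserstein, total-variation or $L^p$ continuity.

We call $T$ *open at $P$* if there is a polytope $S\ni P$ such that $T$ maps every neighbourhood of $P$ in $S$ onto a neighbourhood of $T(P)$. A value $t$ is *regular* if $F_t=A^{-1}(0)$ for an affine map $A:\mathcal P\to\mathbb R^k$ with $0\in\operatorname{int}A(\mathcal P)$.

The two mixture axioms are, for $0<\lambda<1$:

- **(M1)** If $P,Q\in F_t$, then $\lambda P+(1-\lambda)Q\in F_t$.
- **(M2)** If $P\in F_t$ and $Q\notin F_t$, then $\lambda P+(1-\lambda)Q\notin F_t$.

We consider two *standard models*.

- **(W)** $\mathcal Y$ is a separable metric space, $w:\mathcal Y\to[1,\infty)$ is continuous, and $\mathcal P$ consists of all Borel laws with $E_Pw<\infty$. Convergence means weak convergence together with convergence of $E_Pw$. The *test functions* are the continuous $v$ with $v/w$ bounded. This includes finite $\mathcal Y$.
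- **(L)** $\mu$ is finite and $1\le p<\infty$, or $\mu$ is $\sigma$-finite and $p=1$. The class $\mathcal P$ consists of all densities in $L^p(\mu)$, optionally restricted to bounded ones, a.e. positive ones, or both. It carries the norm topology. The *test functions* are the elements of the dual space $L^{p'}(\mu)$.

**Theorem 1.** Let $T:\mathcal P\to\mathbb R^k$ be continuous and satisfy (M1).

**(a)** Let $U\subseteq\mathcal P$ be convex, relatively open and of finite dimension $n$, and let $P\in U$. The directions $h$ of $U$ such that $T$ is constant on some segment $P+[-\varepsilon,\varepsilon]h$ form a linear space of dimension at least $n-k$.

**(b)** A value $t\in T(\mathcal P)$ is regular if and only if $T$ is open at every point of $F_t$.

**(c)** Suppose $\mathcal P$ is a standard model and $T$ is continuous in its topology. Every nonempty level set that satisfies (M2), in particular every regular one, equals $\{P:E_PV=0\}$ for a vector $V$ of $k$ test functions. Hence $T$ is identifiable if and only if it satisfies (M2).

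For complexity we use four classes of losses.

- **(C)** The minimizer is unique and continuous in $P$.
- **(S)** The minimizer is unique, $R$ is $\sigma$-compact, and each expected loss is lower semicontinuous in $r$.
- **(V)** $R=\mathbb R^k$ and the loss is convex in $r$. Minimizers need not be unique.
- **(I)** The minimizer is unique and identifiable.

**Theorem 2.** The following hold in each of the four classes.

**(a)** Let $n\ge2$. Suppose the laws in $\mathcal P$ have finite $n$th absolute moments, and the vectors $(E_PY,\dots,E_PY^n)$ affinely span $\mathbb R^n$. Then the central moment $\mu_n=E(Y-EY)^n$ has complexity exactly $n$. For $n\ge3$, so does $\mu_n/\mu_2^{n/2}$ on the laws of positive variance.

**(b)** If $\mathcal P$ contains all positive polynomial densities on $[0,1]$, then $E|Y-EY|$ and $E(EY-Y)_+^2$ have infinite complexity.

A vector of separately elicitable coordinates is elicited by the sum of their losses. So class (C) of part (a) proves the kurtosis conjecture of [14], in the stronger form that allows joint elicitation. Class (I) of part (a) is Jia's theorem, and the other cases are new. Each functional in (b) is identified, together with the mean, by two equations. Thus the unbounded gap of [11] between identification and elicitation can be infinite for a single functional.

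**Theorem 3.** Let $0<\alpha<1$. Suppose $\mathcal P$ contains $n$ laws supported on disjoint compact intervals, which may be points. Let $T:\mathcal P\to\mathbb R^k$ be continuous and satisfy (M1). If the Expected Shortfall $\mathrm{ES}_\alpha$, or some choice of $\alpha$-quantile, is a function of $T$, then $k\ge\lfloor\log_2n\rfloor$.

So both have infinite complexity in class (C) on the finitely supported laws, and on the smooth compactly supported densities. In contrast, two coordinates suffice for $\mathrm{ES}_\alpha$ when quantiles are unique [4], and one Lipschitz coordinate suffices for strongly orderable discrete properties [3].

**Theorem 4.** For every prime power $q$ there is a continuous elicitable property with values in $\mathbb R^4$, defined on all laws on $q^2+q+1$ points, whose complexity $d$ in class (I) or (V) satisfies $(16d)^d\ge(q+1)/6$.

**Method.** The strategy comes from Koning's expected-loss theorem [12]. He shows that if the valid laws and the invalid laws are each closed under mixing, and invalidity is stable, then validity is one linear inequality in the law. He finds the inequality on finite simplices and glues the results. He controls an arbitrary law by mixing a small amount of it into reference laws, and treats separately the laws that no mixture can compensate.

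We carry out this plan for $k$ equations in place of one inequality. A set of codimension $k\ge2$ has no sides, so we replace hyperplane separation by Borsuk's theorems. Stability becomes a lemma rather than an axiom.

## 3. Proof of Theorem 1

Write $N_t$ for the linear span of $F_t$ in the space of signed measures. Affine maps on $\mathcal P$ are extended linearly to $\operatorname{span}\mathcal P$.

### Part (a)

The directions in question form a linear space $K$, because the level set through $P$ is convex. If $\dim K<n-k$, choose a $(k+1)$-dimensional space $H$ of directions with $H\cap K=\{0\}$. The Borsuk–Ulam theorem, applied on a small sphere in $H$, gives $h\ne0$ with $T(P+h)=T(P-h)$. Then $h\in K$ by (M1), a contradiction. ∎

### Three lemmas

**Lemma 5 (stability).** Let $S$ be a polytope such that $T(S)$ contains the closed ball of radius $2\rho$ about $t$. For each $Q\in\mathcal P$ there is $\varepsilon\in(0,1)$ such that $(1-\varepsilon)S+\varepsilon Q$ meets $F_r$ whenever $|r-t|\le\rho$.

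*Proof.* By uniform continuity on $\operatorname{conv}(S\cup\{Q\})$, choose $\varepsilon$ so that $g(P)=T((1-\varepsilon)P+\varepsilon Q)$ is within $\rho$ of $T(P)$ on $S$. The correspondence
$$P\mapsto S\cap F_{r+T(P)-g(P)}$$
has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, and there $g(P)=r$. ∎

**Lemma 6.** Suppose $Q_i^\pm\in\mathcal P$, $1\le i\le k$, have midpoints $(Q_i^++Q_i^-)/2\in F_t$, and the differences $Q_i^+-Q_i^-$ are linearly independent modulo $N_t$. Then $t$ is regular, $N_t$ has codimension $k$ in $\operatorname{span}\mathcal P$, and $T$ is open at every point of $F_t$.

*Proof.* Let $P\in F_t$ be the average of the $2k$ laws. Put $h_i=(Q_i^+-Q_i^-)/2k$ and $H=\operatorname{conv}\{\pm h_i\}$, so that $P+H\subseteq\mathcal P$. Call $P'+\delta H$ a *disc* if $P'\in F_t$, $\delta>0$, and the set lies in $\mathcal P$. A disc meets $F_t$ only at its centre.

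For $x\in\partial(\delta H)$ and $s\in[0,1]$ we have
$$T(P'+x)-T(P'-sx)\ne0.$$
Indeed, equality and (M1) would give $T(P'+x)=T(P')=t$. So $x\mapsto T(P'+x)-t$ is homotopic in $\mathbb R^k\setminus\{0\}$ to an odd map. By Borsuk's theorem its degree is odd. Hence the image of every disc is a neighbourhood of $t$.

Lemma 5, applied to $P+H$, shows that every $Q\in\mathcal P$ lies in $N_t+\operatorname{span}H$. So there is a linear map $A:\operatorname{span}\mathcal P\to\mathbb R^k$ with kernel $N_t$ that sends the $h_i$ to the standard basis. It vanishes on $F_t$, and $0\in\operatorname{int}A(\mathcal P)$.

Now let $Q\in\mathcal P$ satisfy $A(Q)=0$. Put $P_s=(1-s)P+sQ$, and take the largest $s\in[0,1]$ with $P_s\in F_t$. If $s<1$, then $P_s+(1-s)H$ is a disc. Lemma 5 gives $P'$ in this disc with $(1-\varepsilon)P'+\varepsilon Q\in F_t$. Applying $A$ shows that $P'=P_s$, which contradicts maximality. Thus $Q\in F_t$, and $t$ is regular.

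For any $Q\in F_t$, the discs $P_s+(1-s)H$ lie in one polytope and shrink to $Q$ as $s\to1$. This proves openness. ∎

**Lemma 7.** If $\mathcal P$ is a polytope, the non-regular values in $T(\mathcal P)$ form a meagre subset of $\mathbb R^k$.

*Proof.* We use three facts about topological dimension [10].

- A compact metric space has dimension at most $j$ if any two disjoint closed sets are separated by a closed set of dimension at most $j-1$.
- A finite union of compact sets of dimension at most $j$ has dimension at most $j$.
- A subset of $\mathbb R^k$ of dimension less than $k$ has empty interior.

We first show by induction that $\dim T(S)\le\dim S$ for every polytope $S$. This is clear for points. Let $C_0,C_1\subseteq T(S)$ be disjoint and closed. Triangulate $S$ so finely that no simplex meets both preimages. Let $S_0$ be the union of the maximal simplices that meet $T^{-1}(C_0)$, and let $S_1$ be the union of the others.

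The closed sets $T(S_0)$ and $T(S_1)$ cover $T(S)$ and miss $C_1$ and $C_0$ respectively. So their intersection separates $C_0$ from $C_1$. Level sets in $S$ are connected, so this intersection equals $T(S_0\cap S_1)$. The set $S_0\cap S_1$ is a finite union of simplices of lower dimension, which completes the induction.

Fix a countable dense subset of each face of $\mathcal P$. Let $t$ be non-regular, let $P\in\operatorname{relint}F_t$, and let $G$ be the face with $P\in\operatorname{relint}G$. Then $F_t\subseteq G$, and Lemma 6 gives $c:=\dim G-\dim F_t<k$.

A small $c$-simplex in $G$, centred at $P$ and transversal to $F_t$, still meets $F_t$ after a small perturbation of its vertices. So $t\in T(S)$ for a simplex $S$ of dimension less than $k$ with vertices in the chosen countable sets. There are countably many such sets $T(S)$, and each is compact with empty interior. ∎

### Part (b)

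If $t$ is regular, choose $Q_i^\pm$ with $A(Q_i^\pm)=\pm\delta e_i$ and apply Lemma 6.

Conversely, suppose $T$ is open at every point of $F_t$. Fix $S$ and $\rho$ as in Lemma 5, and let $Q_1,\dots,Q_m$ be the vertices of $S$. Consider pairs $i=(S',\eta)$, where $S'\supseteq S$ is a polytope and $0<\eta\le\rho$. Direct them by increasing $S'$ and decreasing $\eta$.

By Lemma 7, choose $r_i$ within $\eta$ of $t$ that is regular for $T|_{S'}$, with associated affine map $A_i$ on $S'$. Lemma 5 gives constants $C_Q>0$, independent of $i$, such that
$$A_i(Q)\in-C_Q\,A_i(S)\qquad(Q\in S').\tag{1}$$
Thus $A_i(S)$ spans $\mathbb R^k$. After multiplying $A_i$ by an invertible matrix, we may assume
$$\sum_jA_i(Q_j)A_i(Q_j)^\top=I.\tag{2}$$
Then $|A_i|\le1$ on $S$, so $|A_i(Q)|\le C_Q$. By Tychonoff's theorem a subnet converges pointwise to an affine map $A$ on $\mathcal P$. The convergence is uniform on each polytope, and $A$ satisfies (1) and (2).

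If $u\cdot A\ge0$ on $S$, then (1) forces $u\cdot A(Q_j)=0$ for all $j$, and (2) gives $u=0$. Hence $0\in\operatorname{int}A(S)$.

Let $P\in F_t$. Openness gives $P_i\to P$ within one polytope, with $T(P_i)=r_i$ eventually. So $A(P)=\lim A_i(P_i)=0$.

Finally, let $A(Q)=0$. Then $A_i(Q)\to0$, while $A_i(S)$ eventually contains a fixed ball about $0$. So there are $\lambda_i\to0$ and $P_i\in S$ such that $A_i$ vanishes at $(1-\lambda_i)Q+\lambda_iP_i$. There $T$ equals $r_i$, and continuity gives $T(Q)=t$. ∎

### Part (c)

Identifiability clearly implies (M2). Conversely, let $F=F_t$ be nonempty and satisfy (M2). Let $\pi$ be the quotient map from $\operatorname{span}\mathcal P$ to $\operatorname{span}\mathcal P/N_t$.

By (M1), a law in $N_t$ has the form $(1+s)P_1-sP_2$ with $s\ge0$ and $P_1,P_2\in F$. By (M2) it belongs to $F$. Thus
$$F=\{P\in\mathcal P:\pi P=0\}.$$

*Step 1: the laws that can be compensated.* Let
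$$D=\{Q\in\mathcal P:\ \lambda Q+(1-\lambda)Q'\in F\text{ for some }Q'\in\mathcal P,\ 0<\lambda<1\}.$$
This is a convex face of $\mathcal P$ containing $F$. The convex set $\pi(D)$ contains a negative multiple of each of its points. So it contains a positive multiple of every vector in $L=\operatorname{span}\pi(D)$.

If $\dim L\ge k$, choose $Q_i^\pm\in D$ with $\pi Q_i^\pm=\pm v_i$ for independent $v_1,\dots,v_k$. Lemma 6 shows that $\dim L=k$ and that $t$ is regular, which gives $D=\mathcal P$. Therefore
$$\dim L\le k-1,\qquad\text{or}\qquad\dim L=k\text{ and }D=\mathcal P.\tag{3}$$

*Step 2: $D$ is closed and $\pi$ is continuous on it.* If $L=0$, then $D=F$ and this is clear. Otherwise choose a polytope $S\subseteq D$ and a norm on $L$ whose unit ball lies in $\pi(S)$.

Let $Q_n\in D$ converge to $Q\in\mathcal P$. Put $\lambda_n=1/(1+|\pi Q_n|)$. Choose $P_n\in S$ with $|\pi P_n|=1$ and $\lambda_nQ_n+(1-\lambda_n)P_n\in F$. Every subsequence has a further subsequence along which $\lambda_n\to\lambda$ and $P_n\to P$.

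Since $F$ is closed, $\lambda Q+(1-\lambda)P\in F$. Since $\pi P\ne0$, we have $\lambda>0$. So $Q\in D$, and along this subsequence
$$\pi Q_n=-\frac{1-\lambda_n}{\lambda_n}\pi P_n\to\pi Q.$$

*Step 3: integral representations.* We show that $D=\{P:E_Pv_0=0\}$ for a test function $v_0$, and that every continuous affine $a:D\to\mathbb R$ is the expectation of a test function.

Let $\|P\|$ denote $E_Pw$ in model (W) and the $L^p$ norm in model (L). It is bounded away from zero. We have $|a(P)|\le C\|P\|$ on $D$ for some $C$. Otherwise, take $P_n$ with $|a(P_n)|/\|P_n\|\to\infty$, and mix it into a fixed $P_0\in D$ with weight $1/|a(P_n)|$. The mixtures converge to $P_0$, but their $a$-values do not converge to $a(P_0)$.

*Model (W).* The set $Z=\{y:\delta_y\in D\}$ is closed. Let $P\in D$ and $y\in\operatorname{supp}P$. The conditional laws of $P$ on shrinking balls about $y$ lie in the face $D$ and converge to $\delta_y$. So $P(Z)=1$.

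Conversely, each law in $\mathcal P$ carried by $Z$ is a limit of finitely supported laws on $Z$, for instance empirical measures. Hence $D=\{P:P(Z)=1\}$, and we take $v_0=\min(1,\operatorname{dist}(\cdot,Z))$.

On $Z$ put $v(y)=a(\delta_y)$, and extend the bounded continuous function $v/w$ by Tietze's theorem. Then $a(P)=E_Pv$ for finitely supported $P\in D$, and hence on $D$ by continuity.

*Model (L).* Choose $f_1,f_2,\ldots\in D$ so that $Z=\bigcup_n\{f_n>0\}$ is essentially maximal. Every member of $D$ vanishes off $Z$.

Conversely, let $g\in\mathcal P$ vanish off $Z$, and put $f=n(f_1+\dots+f_n)$. In the identity
$$2f=(f\wedge g)+\big((f-g)_++f\big),$$
both summands are nonnegative multiples of members of $\mathcal P$. Since $D$ is a face, the normalization of $f\wedge g$ lies in $D$ for large $n$. These normalizations converge to $g$, so $g\in D$. We take $v_0=1_{Z^c}$.

For $h\in\operatorname{span}D$, both $h_++\varepsilon f_1$ and $h_-+\varepsilon f_1$ are positive multiples of members of $D$. Letting $\varepsilon\to0$ gives $|a(h)|\le2C\|h\|_p$. The Hahn–Banach theorem and $L^p$ duality give the required test function.

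*Step 4.* Let $V$ consist of test functions representing the coordinates of $\pi|_D$, together with $v_0$ if $D\ne\mathcal P$. By (3) there are at most $k$ of them, and we pad with zeros. Then $E_PV=0$ exactly when $P\in D$ and $\pi P=0$, that is, when $P\in F$. ∎

## 4. Proof of Theorem 2

For a convex function $f$ on an open convex set $U\subseteq\mathbb R^n$, put
$$K_f(x)=\{v: f\text{ is affine on }x+[-\varepsilon,\varepsilon]v\text{ for some }\varepsilon>0\}.$$
Fix any affine function supporting $f$ at $x$. Then $f$ is affine on a segment centred at $x$ exactly when the two functions agree on it. They agree on a convex set, so $K_f(x)$ is a linear space.

**Lemma 8.** Let a $k$-dimensional loss in one of the four classes indirectly elicit $\Gamma$, and put $f(P)=-\min_rE_P\ell(r,Y)$. Then $f$ is convex, and $\Gamma$ is constant on every segment on which $f$ is affine. Moreover, every relatively open convex $U_0\subseteq\mathcal P$ of finite dimension $n$ contains a nonempty open convex $U$ on which $\dim K_f\ge n-k$.

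*Proof.* The function $f$ is a supremum of affine functions. Suppose it is affine on a segment, and let $r$ be a minimizer at the midpoint. On the segment, $E_P\ell(r,Y)+f(P)$ is affine, nonnegative and zero at the midpoint. So it vanishes, and $\Gamma=\psi(r)$ there.

For the last claim, let $U$ be the interior of a simplex with vertices $P_0,\dots,P_n\in U_0$. Write $L_i(r)=E_{P_i}\ell(r,Y)$. Note that $f$ is affine wherever one fixed report is optimal.

- In class (I), the claim is linear algebra.
- In class (C), it follows from Theorem 1(a), since unique minimizers satisfy (M1).
- In class (S), write $R=\bigcup_jR_j$ with $R_j$ compact. The expected loss $\sum x_iL_i(r)$ is jointly lower semicontinuous on $U\times R$ and continuous in $x$. So the minimizer $T$ has a closed graph. Each $T^{-1}(R_j)$ is then closed in $U$, and $T$ is continuous on it. By Baire's theorem one of these sets contains a ball, where Theorem 1(a) applies.
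- In class (V), we use the argument of [2, 16]. If $r$ is optimal at $\sum x_iP_i\in U$, there are $g_i\in\partial L_i(r)$ with $\sum x_ig_i=0$. Then $r$ is optimal at every $\sum x_i'P_i$ in the simplex with $\sum x_i'g_i=0$. ∎

The next lemma shows that flat directions persist while the mean changes. The idea of translating the graph of supporting slopes is due to Jia [11]. That proof needs level sets that are full affine subspaces and vary continuously. A merely continuous property need not provide this, so we prove a statement about arbitrary convex functions.

**Lemma 9 (rigidity).** Let $f$ be convex on a nonempty open convex set $U\subseteq\mathbb R^n$. Let $m$ be a nonconstant affine function that is constant on every segment on which $f$ is affine. Then there is $x_0\in U$ such that
$$\{m(x):x\in U,\ K_f(x_0)\subseteq K_f(x)\}$$
contains a nonempty open interval.

*Proof.* *Step 1: a maximal slice.* A *slice* is a nonempty intersection of $U$ with an affine subspace. Call it *pointed* if, on the slice, $f$ minus some affine function has a nonempty compact set of minimizers. Single points are pointed. Take a pointed slice of maximal dimension $c$.

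We may arrange that the minimizer is unique. Indeed, after a small linear tilt, all minimizers remain inside a fixed compact neighbourhood. The minimum value is concave in the tilt, so it is differentiable at almost every tilt. At such a tilt the minimizer is unique.

Choose coordinates $x=(z,s)\in\mathbb R^c\times\mathbb R^{n-c}$ in which the slice is $\{s=0\}$. Subtract an affine function from $f$ so that $g(z)=f(z,0)$ has its unique minimum at $g(0)=0$. Up to a constant, $m=a\cdot z+b\cdot s$.

The set $Z=\partial g(0)\cap\mathbb Ra$ is compact and convex, and contains $0$. For $p\in Z$, the only minimizer of $g(z)-p\cdot z$ is $0$. To see this, let $z$ be a minimizer. Then $g$ is affine on $[0,z]$, so $a\cdot z=0$. Hence $g(z)=p\cdot z=0$, and $z=0$.

Fix a small closed ball $B\subset\mathbb R^c$ about $0$. By compactness, there are an open convex $\Omega\supseteq Z$ and $\varepsilon>0$ such that, for $p\in\Omega$ and $|s|<\varepsilon$, all minimizers in
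$$\varphi(p,s)=\min_{z\in B}\,[f(z,s)-p\cdot z]$$
lie in $\operatorname{int}B$. The function $\varphi$ is convex in $s$, and concave and Lipschitz in $p$. The set of minimizers is minus its superdifferential in $p$.

*Step 2: $\varphi$ is affine in $s$.* Otherwise $\varphi(p,\cdot)$ lies strictly below its chord $l$ somewhere on a segment $[s_1,s_2]$. Then all minimizers of $f(z,s)-p\cdot z-l(s)$ over $B\times[s_1,s_2]$ lie in the relative interior of that set. By convexity they are all the minimizers on the slice it spans. This is a pointed slice of dimension $c+1$, a contradiction. Hence
$$\varphi(p,s)=\varphi(p,0)+\gamma(p)\cdot s$$
for a Lipschitz map $\gamma:\Omega\to\mathbb R^{n-c}$.

*Step 3: flat directions.* Let $C_p$ be the set of minimizers at $(p,0)$, and suppose $\gamma$ is differentiable at $p$. Comparing directional derivatives shows that the superdifferentials of $\varphi(\cdot,s)$ and $\varphi(\cdot,0)$ at $p$ differ by the vector $D\gamma(p)^\top s$. So the minimizers of $f-p\cdot z-\gamma(p)\cdot s$ on $B\times\{|s|<\varepsilon\}$ form the set
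$$\{(z-D\gamma(p)^\top s,\ s):z\in C_p,\ |s|<\varepsilon\}.$$
With $K(p)=\{(-D\gamma(p)^\top s,s):s\in\mathbb R^{n-c}\}$, we obtain
$$K(p)\subseteq K_f(z,0)\text{ for }z\in C_p,\quad\text{with equality if }C_p=\{z\}.\tag{4}$$

The function $m$ is constant along $K(p)$, so $D\gamma(p)a=b$. By Rademacher's theorem this holds for almost every $p$. In particular $a\ne0$, since $m$ is nonconstant. As $\gamma$ is Lipschitz and $\Omega$ is convex,
$$\gamma(p+\tau a)=\gamma(p)+\tau b\quad\text{whenever }p,\ p+\tau a\in\Omega.$$
So if $\gamma$ is differentiable at $p_0$, it has the same derivative at every point of $\Omega\cap(p_0+\mathbb Ra)$.

*Step 4: moving $m$.* For small $p_0\in\Omega$ and $u\in\mathbb R$, let $z$ minimize $g(z)-p_0\cdot z$ on $B\cap\{a\cdot z=u\}$. As $(p_0,u)\to0$ we have $z\to0$. So $z$ is eventually interior to $B$, and the Lagrange multiplier rule gives
$$p\in\partial g(z)\cap(p_0+\mathbb Ra).$$
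The subdifferential of $g$ is locally bounded and has a closed graph, so every limit point of $p$ lies in $Z$. Hence there is $\delta>0$ such that $p\in\Omega$ and $z\in C_p$ whenever $|p_0|,|u|<\delta$.

Fix such a $p_0$ at which both $\gamma$ and $\varphi(\cdot,0)$ are differentiable. Then $C_{p_0}$ is a single point $z_0$. Put $x_0=(z_0,0)$. For every $|u|<\delta$, (4) gives
$$K_f(x_0)=K(p_0)=K(p)\subseteq K_f(z,0),\qquad m(z,0)=u.\qquad∎$$

### Central moments

The loss $\sum_{j=1}^n(r_j^2-2r_jy^j)$ elicits the first $n$ raw moments and belongs to all four classes. This gives the upper bounds in (a).

For the lower bound, take $n+1$ laws with affinely independent moment vectors. Let $U_0$ be the interior of their simplex, with coordinates $x_j=EY^j$. Take $f$ and $U$ from Lemma 8. We have
$$\mu_n(x)=(1-n)(-x_1)^n+\sum_{j=2}^n\binom nj(-x_1)^{n-j}x_j.$$
As observed in [6], the coefficient of $\lambda^n$ in $\mu_n(x+\lambda h)$ is $(1-n)(-h_1)^n$. So the mean is constant on every segment on which $\mu_n$ is constant. Thus Lemma 9 applies with $m=x_1$.

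Let $v\in K_f(x_0)$. Then $v_1=0$. For all $u$ in an interval, $\mu_n$ is constant on a segment of direction $v$ and mean $u$. Hence
$$\sum_{j=2}^n\binom nj(-u)^{n-j}v_j=0$$
on an interval, which forces $v=0$. So $0=\dim K_f(x_0)\ge n-k$.

### Standardized moments

We use Jia's reduction. For $n\ge3$, the function $\sigma=\mu_n/\mu_2^{n/2}$ is strictly increasing in $x_n$. So we may first shrink $U_0$ until $\sigma^2\notin\{0,(n-1)^2\}$ on it.

On a segment $x+\lambda h$ where $\sigma$ is constant, $\mu_n^2=\sigma^2\mu_2^n$ is an identity of polynomials in $\lambda$. The coefficients of $\lambda^{2n}$ give
$$(n-1)^2h_1^{2n}=(-1)^n\sigma^2h_1^{2n},$$
so $h_1=0$. Then $\mu_n$ and $\mu_2$ are affine in $\lambda$. Since $n\ge3$ and $\sigma\ne0$, comparing degrees shows that both are constant. The argument for central moments now applies unchanged.

### Part (b)

Since $E|Y-EY|=2E(EY-Y)_+$, it suffices to treat $\Gamma=E(EY-Y)_+^j$ for $j=1,2$. Let $U_0$ be the set of positive polynomial densities on $[0,1]$ of degree at most $n$. It has dimension $n$. For a polynomial $v$, put
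$$H_v(u)=\int_0^u(u-y)^jv(y)\,dy.$$
This is a polynomial with $H_v(0)=0$, and it vanishes identically only if $v=0$.

Suppose $\Gamma$ is constant on a segment $p+\lambda v$, whose mean is $u+\lambda h$. Then
$$H_p(u+\lambda h)+\lambda H_v(u+\lambda h)=\Gamma(p)>0$$
is a polynomial identity in $\lambda$. If $h\ne0$, substituting $\lambda=-u/h$ gives a contradiction. So $h=0$, and then $H_v(u)=0$.

Apply Lemmas 8 and 9 with $m$ the mean. For every $v\in K_f(x_0)$, the polynomial $H_v$ vanishes on an interval, so $v=0$. Hence $k\ge n$ for every $n$. ∎

## 5. Proof of Theorem 3

We may assume $n=2^d$. Order the given laws $\nu_1,\dots,\nu_n$ from left to right, and restrict $T$ to the simplex of mixtures $\sum p_i\nu_i$. For $1\le a<n$, put $x_a=p_1+\dots+p_a-\alpha$.

The laws in any one level set share an $\alpha$-quantile. In the quantile case this is the hypothesis. For Expected Shortfall, use the formula [17]
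$$\mathrm{ES}_\alpha(P)=\min_zE_P\big[z+(Y-z)_+/(1-\alpha)\big],$$
whose minimizers are the $\alpha$-quantiles. Take a minimizer $z$ at a relative interior point of the level set. For this $z$, the expectation is affine in $P$, is at least the constant value of $\mathrm{ES}_\alpha$, and equals it at that point. So $z$ is a minimizer on the whole level set.

Compare this common quantile with a point between the supports of $\nu_a$ and $\nu_{a+1}$. It follows that, on each level set, either $x_a\le0$ throughout or $x_a\ge0$ throughout.

**Claim.** For each $c=0,\dots,d$ there are:

- a block $\{i,\dots,j\}$ of $2^{d-c}$ consecutive indices;
- a $c$-dimensional polytope $\Delta$ on which $x_b=0$ for $i\le b<j$;
- a level set $F$ with $\emptyset\ne F\cap\Delta\subseteq\operatorname{relint}\Delta$.

For $c=0$, take $\Delta=\{\alpha\nu_1+(1-\alpha)\nu_n\}$.

For the inductive step, split the block into halves $\{i,\dots,a\}$ and $\{a+1,\dots,j\}$. If $x_a\le0$ on $F$, keep the left half and put $Q=\alpha\nu_1+(1-\alpha)\nu_a$, so that $x_a(Q)>0$. Otherwise keep the right half and put $Q=\alpha\nu_{a+1}+(1-\alpha)\nu_n$, so that $x_a(Q)<0$.

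The pyramid $\Delta'=\operatorname{conv}(\Delta\cup\{Q\})$ has dimension $c+1$ and satisfies the equations of the new block. Also $F\cap\Delta'=F\cap\Delta$.

Let $\Lambda$ consist of $Q$ and the segments joining it to $\partial\Delta$. The set
$$O=\Delta'\setminus T^{-1}(T(\Lambda))$$
is open in $\Delta'$ and contains $F\cap\Delta$. Level sets that meet $O$ miss $\Lambda$. It remains to show that one of them also misses the base $\Delta$.

Suppose all of them meet $\Delta$. If $c=0$, then $O\subseteq F$, which is impossible because $F\cap\Delta'$ is a single point. If $c\ge1$, choose a compact convex $B\subseteq O\cap\operatorname{relint}\Delta$ whose interior in $\Delta$ contains $F\cap\Delta$. For $b\in B$, put
$$\tilde b=b+\eta\operatorname{dist}(b,\partial B)\,(Q-b).$$
For small $\eta>0$, every $\tilde b$ lies in $O\setminus F$.

Fix $P\in F\cap\Delta$. The correspondence $G(b)=\Delta\cap F_{T(\tilde b)}$ has nonempty compact convex values and a closed graph, and $P\notin G(b)$. By separation and a partition of unity, there is a continuous vector field $u$ on $B$, parallel to $\Delta$, with
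$$u(b)\cdot(z-P)>0\qquad\text{for all }z\in G(b).$$
In particular, $u$ never vanishes. On $\partial B$ we have $b\in G(b)$, so $u(b)\cdot(b-P)>0$. Thus $u|_{\partial B}$ is homotopic to $b\mapsto b-P$ through nonvanishing fields. It has degree one, so $u$ vanishes somewhere in $B$. This contradiction proves the claim.

Take $c=d$. Apply Theorem 1(a), with $U=\operatorname{relint}\Delta$, at an extreme point of $F\cap\Delta$. This gives $0\ge d-k$. ∎

## 6. Proof of Theorem 4

**Construction.** We use the classical principal partition of a matroid. Let $\mathcal Y$ be the $n=q^2+q+1$ points of a projective plane of order $q$. Its *flats* are $\emptyset$, the points, the lines and $\mathcal Y$, with ranks $\rho=0,1,2,3$. Writing $B\vee B'$ for the smallest flat containing $B\cup B'$, we have
$$\rho(B\vee B')+\rho(B\cap B')=\rho(B)+\rho(B').$$

For a law $p$ and $s\in(1/3,1]$, minimize $c_s(B)=s\rho(B)-p(B)$ over flats. The flat $\mathcal Y$ is never optimal, since $c_s(\mathcal Y)>0=c_s(\emptyset)$. For $s<s'$,
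$$c_s(B\vee B')+c_{s'}(B\cap B')\le c_s(B)+c_{s'}(B')-(s'-s)\big(\rho(B')-\rho(B\cap B')\big).$$
So if $B$ is optimal at $s$ and $B'$ is optimal at $s'$, then $B'\subseteq B$. It follows that the minimizer $B_s(p)$ is unique for all but finitely many $s$. Put
$$u(p)=\int_{1/3}^11_{B_s(p)}\,ds.$$
This map is continuous by dominated convergence. It takes values in
$$R=\{\beta1_{\{y\}}+\beta'1_L:\ L\text{ a line},\ y\in L,\ \beta,\beta'\ge0,\ \beta+\beta'\le2/3\}.$$

For $u\in R$, the sets $B^u_s=\{y:u_y>s-1/3\}$ are flats. Minimizing the integrand pointwise in $s$ shows that the loss
$$\ell(u,y)=\int_{1/3}^1\big(s\rho(B_s^u)-1\{y\in B_s^u\}\big)\,ds$$
elicits $u(p)$.

Differences of elements of $R$ lie in finitely many subspaces of dimension at most four. So a generic linear map $M:\mathbb R^n\to\mathbb R^4$ is injective on $R$. The property $T=Mu$ is continuous and elicitable. It vanishes at the uniform law. Moreover, $T(p)=0$ implies $p(L)\le2/3$ for every line $L$.

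**Lower bound.** Suppose $T$ has complexity $d$ in class (I) or (V). Then there is $V:\mathcal Y\to\mathbb R^d$, with mean zero under the uniform law, such that $E_pV=0$ implies $T(p)=0$. In class (I) this is immediate. In class (V), take the subgradients in the proof of Lemma 8, with the point masses as vertices.

Let $W$ be the span of the coordinates of $V$, with the $L^1$ norm of the uniform law. By linear programming duality, each line $L$ has an $f_L\in W$ with
$$1_L\le 2/3+f_L.$$
Since $f_L\ge-2/3$ and $f_L$ has mean zero, $\|f_L\|_1\le4/3$.

Take an Auerbach basis $(e_i)$ of $W$, so that the basis vectors and the coordinate functionals all have norm one. The coordinates of each $f_L$ lie in $[-4/3,4/3]$. Divide this coordinate cube into at most $(16d)^d$ cubes of side $1/(6d)$. One of them contains the coordinates of $f_L$ for at least a fraction $(16d)^{-d}$ of all lines.

Fix one such line $L_0$. Every line $L$ in this family satisfies
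$$1_L\le g:=\frac23+f_{L_0}+\frac1{6d}\sum_i|e_i|.$$
The function $g$ is nonnegative and has mean at most $5/6$. So $B=\{g<1\}$ has at least $n/6$ points, and every line in the family misses $B$.

For a uniformly random line $L$, let $X=|L\cap B|$. Then
$$EX=\frac{|B|(q+1)}n,\qquad EX(X-1)=\frac{|B|(|B|-1)}n\le(EX)^2.$$
So $\operatorname{Var}X\le EX$, and Chebyshev's inequality gives
$$(16d)^{-d}\le\Pr(X=0)\le\frac1{EX}\le\frac6{q+1}.\qquad∎$$

## 7. Scope

Theorem 1 characterizes identifiability, and it asserts no regularity of $V_t$ in $t$. It does not characterize vector-valued elicitability, a problem studied in [5] that remains open. Indeed, $(EY,\mu_4)$ satisfies both mixture axioms but is not elicitable, by Theorem 2. We do not claim that the growth rates in Theorems 3 and 4 are optimal. For a survey of the area, see [9].
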